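\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\T{\mathfrak{T}}
\def\M{\mathcal{M}}
\def\ns{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Harder--Narasimhan polygons of class two nilpotent groups and
normal subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a convex polygon to every finitely generated torsion-free
nilpotent group $G$ of class two, and read off from it an explicit rational
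number $\gamma(G)$. We prove that the degree of polynomial normal subgroup
growth of $G$ equals $\gamma(G)$ whenever either number exceeds four times
the rank of $G/Z(G)$, and we then determine the order of the leading pole of
the normal zeta function. No smoothness or genericity is assumed. For all
groups of class two, the two numbers differ by at most half the rank of
$G/Z(G)$. As a corollary, leading poles of every order occur in class two.
We also show that, when the class is unrestricted, the degrees of normal
subgroup growth are dense in $[2,\infty)$.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated torsion-free nilpotent group, or
$\T$-group, and let $a_n^\ns(G)$ be the number of its normal subgroups of
index $n$. Grunewald, Segal and Smith \cite{GSS} encoded these numbers in
the \emph{normal zeta function}
$$\zeta_G^\ns(s)=\sum_{n\geq 1}a_n^\ns(G)n^{-s}=\prod_p\zeta_{G,p}^\ns(s).$$
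Its abscissa of convergence $\alpha_G^\ns$ is the \emph{degree of
polynomial normal subgroup growth}. Du Sautoy and Grunewald \cite{Annals}
proved, for $G\neq1$, that $\alpha_G^\ns$ is rational, that the function
continues meromorphically a little beyond it, and that
\begin{equation}\label{tauber}
\sum_{n\leq N}a_n^\ns(G)\sim c_G\,N^{\alpha_G^\ns}(\log N)^{b_G^\ns-1},
\end{equation}
where $c_G>0$ and $b_G^\ns$ is the order of the pole at $\alpha_G^\ns$.
Their proof extracts the two exponents from a resolution of singularities.
To express them through the structure of $G$ is Problem 1.1 of \cite{ICM};
see \cite{Sulca} for a later account.

The problem is difficult already in class two. For $G$ of class two put
$$d=h(G/[G,G]),\qquad d'=h([G,G]),\qquad e=h(G/Z(G)),$$
where $h$ denotes Hirsch length, so that $2\leq e\leq d$. General bounds
for $\alpha_G^\ns$ are given in \cite{GSS,Abscissa,Sulca}. Among them is
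Paajanen's lower bound \cite{Abscissa,Geometric}
\begin{equation}\label{old}
\alpha_G^\ns\geq\max_{1\leq k\leq d'}
\left\{d,\ \frac{k(d+d'-k)+1}{k+e}\right\}.
\end{equation}
Voll \cite{Free} showed that equality holds for the free groups of class
two. Paajanen \cite{Geometric} obtained equality when the Pfaffian
hypersurface of $G$ is smooth and generic. Both proofs compute the local
factors. These factors depend on numbers of points on varieties over
$\F_p$, such as the elliptic curve in \cite{Elliptic} and the Fano
varieties in \cite{Geometric}, and for a general group the varieties
involved are singular.

In the current paper we find the degree without computing the local
factors. The right-hand side of (\ref{old}) must be maximised over the
quotients of $G$. Once this is done, the resulting number is the exact
degree for all groups outside an explicit range of slow growth, whatever
their geometry.

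\subsection{Results}

\begin{Def}\label{polygon}
Let $G$ be a $\T$-group of class two. The \emph{polygon} of $G$ is the
least concave function $\Pi$ on $[0,e]$ such that
$$h([Q,Q])\leq\Pi\bigl(h(Q/Z(Q))\bigr)$$
for every torsion-free quotient $Q$ of $G$. We denote its vertices by
$$(r_0,w_0)=(0,0),\ (r_1,w_1),\ \dots,\ (r_n,w_n)=(e,d'),$$
and the \emph{slopes} of its edges by $\mu_1>\dots>\mu_n$. We put
$$\gamma(G)=\max\left\{d,\ \frac{k(d+w_j-k)+1}{k+r_j}\ :\
1\leq j\leq n,\ 1\leq k\leq w_j\right\},$$
and write $\M$ for the set of pairs $(j,k)$ at which the fraction equals
$\gamma(G)$.
\end{Def}

If the polygon has a single edge, then $\gamma(G)$ is the right-hand side
of (\ref{old}). We can now state the main theorem.

\begin{theo}\label{main}
Let $G$ be any $\T$-group of class two, and let $\gamma=\gamma(G)$.
\begin{enumerate}
\item[(i)] We have $\gamma\leq\alpha_G^\ns\leq\gamma+e/2$ and
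$\alpha_G^\ns\leq\max\{\gamma,4e\}$.
\item[(ii)] Suppose that $\gamma\geq4e$, or that all slopes are greater
than $2$. Then $\alpha_G^\ns=\gamma$, and
$$\zeta_G^\ns(s)=H(s)\,\zeta(s-d+1)
\prod_{(j,k)\in\M}\zeta\bigl((k+r_j)s-k(d+w_j-k)\bigr),$$
where $H$ is holomorphic on $\Re(s)>\gamma-\eta$ for some $\eta>0$, and
$H(\gamma)>0$. Thus $b_G^\ns=|\M|$ if $\gamma>d$, and $b_G^\ns=|\M|+1$ if
$\gamma=d$.
\item[(iii)] If all slopes are less than $2$, then
$\alpha_G^\ns=\gamma=d$.
\end{enumerate}
\end{theo}

Under the hypotheses of (ii), the polygon and the number $d$ determine both
exponents in (\ref{tauber}). The varieties in the local factors can affect
only the constant $c_G$.

\begin{remark}
The theorem does not give the exact degree when $\gamma<4e$ and
$\mu_n\leq2\leq\mu_1$. Some exception is necessary: in Section
\ref{example} we exhibit a group in this range with
$\alpha_G^\ns>\gamma$. We do not claim that the constant $4$ is optimal.
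\end{remark}

The rank $d'$ may be as large as $\binom e2$. A linear lower bound on it is
already enough for (ii).

\begin{cor}\label{large}
The conclusions of Theorem \ref{main}(ii) hold for every $\T$-group of
class two with $h(G)\geq8\,h(G/Z(G))$. In particular they hold if
$d'\geq7e$.
\end{cor}

The next corollary was obtained in \cite{Geometric} for a single factor
with $d'\leq6$ and smooth generic Pfaffian. It includes the direct powers
of the Heisenberg group, a case singled out in \cite{Sulca}.

\begin{cor}\label{small}
Let $G$ be a direct product of $\T$-groups of class two, each having
derived group of rank at most $9$. Then $\alpha_G^\ns=d$.
\end{cor}

The number $9$ is best possible, since the free group of class two on five
generators has $d'=10$ and degree $51/10$ by \cite{Free}.

\begin{cor}\label{poles}
Every positive integer is equal to $b_G^\ns$ for some $\T$-group $G$ of
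class two.
\end{cor}

Our last result concerns the set of all degrees. Only finitely many occur
for each Hirsch length \cite[Proposition 1.1]{ICM}, and
$\alpha_G^\ns\geq h(G/[G,G])$. So no degree lies between $1$ and $2$, and
in any fixed class the degrees form a discrete set. Without a bound on the
class there is no further gap.

\begin{theo}\label{dense}
The numbers $\alpha_G^\ns$, where $G$ runs over the non-cyclic
two-generator $\T$-groups, are dense in $[2,\infty)$.
\end{theo}

For pro-isomorphic zeta functions, Berman, Klopsch and Onn \cite{BKO}
showed that the set of abscissae has infinitely many cluster points.

\subsection{Layout of the paper}

The corollaries are deduced from Theorem \ref{main} in Section
\ref{corollaries}. In Section \ref{flag} we show that the vertices of the
polygon come from a flag. In Section \ref{cells} we count lattices by their
position relative to this flag. This reduces the problem to an inequality
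about subsets of $\{1,\dots,e\}$, which is proved in Section \ref{weights}.
Section \ref{decomposing} completes the proof of Theorem \ref{main}.
Theorem \ref{dense} is proved in Section \ref{unbounded}, and Section
\ref{example} contains the example.

We use one further result of \cite{Annals}; see also
\cite[Section 2]{Sulca}. Each local factor of $\zeta_G^\ns$, or of the
ideal zeta function of a Lie ring, has abscissa of convergence strictly
smaller than that of the Euler product. We may therefore discard finitely
many primes when computing the abscissa or the leading pole.

\section{Abscissae and poles}\label{corollaries}

We assume Theorem \ref{main} and use two rules from Lemma \ref{rules}
below. The polygon of a direct product is obtained by arranging the edges
of the polygons of the factors in order of decreasing slope. For a finite
graph $\Gamma$, let $G_\Gamma$ be the group of class at most two generated
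by the vertices, subject only to the relations that non-adjacent vertices
commute. Its polygon is the least concave function bounding the number of
edges of a subgraph in terms of its number of non-isolated vertices.

\begin{proof}[Proof of Corollary \ref{large}]
We have $d+d'\geq8e$. If $d'<2e$, then $\gamma\geq d>4e$. Otherwise take
$j=n$ and $k=2e$ in Definition \ref{polygon}. This gives
$\gamma\geq 2e\cdot6e/(3e)=4e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
For any group we have $w_1\leq\binom{r_1}2$. So $\mu_1\geq2$ forces
$r_1\geq5$ and $w_1\geq10$. Hence all slopes of each factor, and therefore
of $G$, are less than $2$. Now apply Theorem \ref{main}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{poles}]
The Heisenberg group has a simple leading pole \cite{GSS}. Given $b\geq1$,
we construct a pole of order $b+1$.

We need balanced graphs, whose existence is well known (compare \cite{RV}).
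Let $\mu>2$, and let $v>2\lceil\mu\rceil$ be an integer with $v\mu\in\Z$.
Join each $i\in\Z/v\Z$ to the next
$\lfloor(i+1)\mu\rfloor-\lfloor i\mu\rfloor$ residues, and say that $i$
owns these edges. The graph has $v\mu$ edges. Split a proper subset $X$ of
the vertices into maximal arcs. An arc of length $l$ owns fewer than
$l\mu+1$ edges, and at least one of them leaves $X$. So $X$ spans at most
$\mu|X|$ edges, and the polygon is one edge of width $v$ and slope $\mu$.

Let $d=d_0q$, where $d_0$ is a product of $b+1$ distinct primes, $q$ is a
much larger prime, and all these primes are $1$ modulo $4$. The congruence
$k^2\equiv-1\pmod d$ has $2^{b+1}$ solutions in $(0,d/2)$. They lie in two
classes modulo $q$, so one class contains at least $b+1$ of them.
Discarding the smallest, we obtain solutions $q<k_1<\dots<k_b<d/2$ with
consecutive differences at least $q$. Put
$$r_j=(k_j^2+1)/d,\qquad w_j=2k_j.$$
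The path through the origin and these points has slopes $2d/(k_1+k_1^{-1})$
and $2d/(k_{j-1}+k_j)$ for $j\geq2$. They decrease strictly and lie in
$(2,2d_0]$. Each edge has width at least $q/d_0$.

For large $q$ we can therefore realise every edge by a balanced graph. Let
$\Gamma$ be the disjoint union of these graphs and $d-r_b$ isolated
vertices. For each $j$,
$$k(d+w_j-k)+1-d(k+r_j)=-(k-k_j)^2.$$
So $\gamma(G_\Gamma)=d$ and $|\M|=b$, and Theorem \ref{main}(ii) gives a
pole of order $b+1$.
\end{proof}

\section{The Harder--Narasimhan flag}\label{flag}

Fix a $\T$-group $G$ of class two. Let $Z$ be the isolator of $[G,G]$, let
$V=G/Z\cong\Z^d$, and let $W=\Hom(Z,\Z)\cong\Z^{d'}$. Through the
commutator map we regard $W$ as a lattice of alternating forms on $V$. Let
$E\cong\Z^e$ be the annihilator of $Z(G)/Z$ in $\Hom(V,\Z)$. Each $v\in V$
gives a \emph{contraction}
$$\iota_v:W\to E,\qquad\omega\mapsto\omega(v,\cdot\,).$$
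We tensor these maps with a field or with $\Q_p/\Z_p$. For subspaces, or
subgroups, $K$ on the side of $W$ and $U$ on the side of $E$, put
$$\supp K=\sum_{v\in V}\iota_vK,\qquad
W(U)=\{\omega:\iota_v\omega\in U\text{ for all }v\in V\}.$$
Over a field we write $w(U)=\dim W(U)$. Since $W(U\cap U')=W(U)\cap W(U')$
and $W(U+U')\supseteq W(U)+W(U')$, we have
\begin{equation}\label{super}
w(U\cap U')+w(U+U')\geq w(U)+w(U').
\end{equation}

The next lemma is the construction of Harder and Narasimhan \cite{HN}, in
the form familiar for representations of quivers \cite{Reineke}.

\begin{lemma}\label{HNflag}
The polygon $\Pi$ is the least concave function with
$w(U)\leq\Pi(\dim U)$ for all subspaces $U$ of $E\otimes\overline\Q$. Each
vertex $(r_j,w_j)$ is attained by a unique subspace. This subspace is
spanned by a saturated sublattice $F_j$ of $E$, and
$0=F_0\subset F_1\subset\dots\subset F_n=E$.
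\end{lemma}

\begin{proof}
Let $\Pi'$ be the least concave function just described. It is strictly
increasing, because $w(U)<d'$ for every proper subspace $U$. Put
$f_\lambda(U)=w(U)-\lambda\dim U$. Given a vertex of $\Pi'$, choose
$\lambda$ so that the maximisers of $f_\lambda$ are exactly the subspaces
attaining that vertex. By (\ref{super}) a sum of two maximisers is a
maximiser. All maximisers have the same dimension, so there is only one.
It is Galois invariant, hence defined over $\Q$.

If $U$ and $U'$ are maximisers for $\lambda>\lambda'$, then (\ref{super})
gives
$$f_\lambda(U\cap U')+f_{\lambda'}(U+U')\geq
f_\lambda(U)+f_{\lambda'}(U')+(\lambda-\lambda')\dim\bigl(U/(U\cap U')\bigr).$$
Therefore $U\subseteq U'$.

Finally, let $Q=G/N$ be torsion-free and let $K\subseteq W\otimes\Q$ be the
annihilator of $N\cap Z$. Then $h([Q,Q])=\dim K$ and
$h(Q/Z(Q))=\dim\supp K$. Every rational subspace $K$ arises in this way. If
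$U$ attains a vertex of $\Pi'$, then $U=\supp W(U)$, since $\Pi'$ is
strictly increasing. Hence $\Pi'=\Pi$.
\end{proof}

\begin{lemma}\label{rules}
The polygons of direct products and of the groups $G_\Gamma$ are as
described in Section \ref{corollaries}.
\end{lemma}

\begin{proof}
For a product of two groups, $E=E'\oplus E''$, and $w(U)$ is at most
$w(U\cap E')+w(U'')$, where $U''$ is the projection of $U$ to $E''$.
Equality holds when $U$ is a direct sum of subspaces of the two summands.
This gives the first rule. For $G_\Gamma$, the function $w$ is invariant
under rescaling the generators. By uniqueness each $F_j$ is a coordinate
sublattice, and on coordinate subspaces $w$ counts the edges of the induced
subgraph.
\end{proof}

Fix integers $r$ and $w>\Pi(r)$. The pairs of subspaces $(K,U)$ of
dimensions $(w,r)$ with $\supp K\subseteq U$ form a scheme of finite type
over $\Z$. It has no $\overline\Q$-points, so it has no $\F_p$-points for
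large $p$. From now on we take $p$ so large that
\begin{equation}\label{modp}
w(U)\leq\Pi(\dim U)\quad\text{for all subspaces }U\subseteq E\otimes\F_p.
\end{equation}
Let $W_j=W\cap W(F_j\otimes\Q)$. This is a saturated sublattice of rank
$w_j$, and the contractions map it into $F_j$.

For a lattice $M$ write $M_\infty=M\otimes\Q_p/\Z_p$. For a finite abelian
$p$-group $X$ write $\ell(X)=\log_p|X|$, and let $X[p^i]$ be the subgroup
killed by $p^i$. For a finite subgroup $U\subset E_\infty$ let $\gr_jU$ be
the image of $U\cap(F_j)_\infty$ in $(F_j/F_{j-1})_\infty$. The next lemma
extends (\ref{modp}) from $\F_p$ to all powers of $p$.

\begin{lemma}\label{majorant}
Let $K\subset W_\infty$ and $U\subset E_\infty$ be finite subgroups with
$\supp K\subseteq U$. Then
$$\ell(K)\leq\sum_{j=1}^n\mu_j\,\ell(\gr_jU).$$
\end{lemma}

\begin{proof}
Define $\gr_jK$ using the flag $(W_j)$. Fix $j$, and for $i\geq1$ put
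$$K_i=p^{i-1}\bigl((\gr_jK)[p^i]\bigr),\qquad
U_i=p^{i-1}\bigl((\gr_jU)[p^i]\bigr).$$
These are subspaces of $(W_j/W_{j-1})\otimes\F_p$ and
$(F_j/F_{j-1})\otimes\F_p$, and the contractions map $K_i$ into $U_i$.
Applying (\ref{modp}) to their preimages in $W_j\otimes\F_p$ and
$F_j\otimes\F_p$ gives
$$w_{j-1}+\dim K_i\leq\Pi(r_{j-1}+\dim U_i)=w_{j-1}+\mu_j\dim U_i.$$
Summing over $i$ gives $\ell(\gr_jK)\leq\mu_j\ell(\gr_jU)$. Now sum over
$j$.
\end{proof}

\section{Lattices and Schubert cells}\label{cells}

By \cite[Lemma 6.1]{GSS}, for almost all $p$,
$$\zeta_{G,p}^\ns(s)=\zeta_{\Z^d,p}(s)
\sum_{\Lambda}|Z_p:\Lambda|^{d-s}\,|V_p:X(\Lambda)|^{-s}.$$
Here $Z_p=Z\otimes\Z_p$ and $V_p=V\otimes\Z_p$, the sum is over the
sublattices $\Lambda$ of finite index in $Z_p$, and
$X(\Lambda)=\{v\in V_p:[v,V_p]\subseteq\Lambda\}$. Also
$\zeta_{\Z^d}(s)=\zeta(s)\zeta(s-1)\cdots\zeta(s-d+1)$. We replace
$\Lambda$ by its annihilator $K\subset W_\infty$. Then $X(\Lambda)$ is the
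annihilator of $\supp K$, so
\begin{equation}\label{Ap}
\zeta_{G,p}^\ns(s)=\zeta_{\Z^d,p}(s)A_p(s),\qquad
A_p(s)=\sum_{K\subset W_\infty\text{ finite}}|K|^{d-s}\,|\supp K|^{-s}.
\end{equation}

Refine $(F_j)$ to a flag $0=E_0\subset E_1\subset\dots\subset E_e=E$ of
saturated sublattices, with $E_a$ of rank $a$. Write $[r]=\{1,\dots,r\}$
and $\nu_a=\Pi(a)-\Pi(a-1)$. For $S\subseteq[e]$ put
$$\nu(S)=\sum_{a\in S}\nu_a,\qquad
\inv(S)=|\{(a,b):1\leq a<b,\ a\notin S,\ b\in S\}|.$$
The \emph{jump set} of a subspace of $\F_p^e$, relative to a complete flag,
is the set of indices at which its intersection with the flag grows. The
subspaces with jump set $S$ form a Schubert cell with $p^{\inv(S)}$
elements.

Let $K\neq0$ have exponent $p^m$, and let $U=\supp K$. By Lemma
\ref{majorant} a non-zero subgroup has non-zero support, so $U$ also has
exponent $p^m$. Fix $1\leq i\leq m$ and write $U'=U[p^{i-1}]$. Let
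$p^{-1}U'$ be the preimage of $U'$ under multiplication by $p$ on
$E_\infty$. The $\F_p$-space $p^{-1}U'/U'$ has dimension $e$. Since
$(E_a)_\infty$ is divisible of rank $a$, the images of the groups
$p^{-1}U'\cap(E_a)_\infty$ form a complete flag in it. Let $S_i$ be the
jump set of the subspace $U[p^i]/U'$. It is non-empty, and by the modular
law
\begin{equation}\label{jumps}
|S_i\cap[a]|=\ell\bigl(U[p^i]\cap(E_a)_\infty\bigr)
-\ell\bigl(U[p^{i-1}]\cap(E_a)_\infty\bigr).
\end{equation}

\begin{Def}
The \emph{type} of $K$ is the sequence $(k_i,S_i)_{1\leq i\leq m}$, where
$k_i=\ell(K[p^i])-\ell(K[p^{i-1}])$. Thus
$d'\geq k_1\geq\dots\geq k_m\geq1$. For real $s$, the \emph{weight} of a
pair $(k,S)$ is
\begin{equation}\label{phi}
\phi_s(k,S)=k\bigl(d+\nu(S)-k\bigr)+\inv(S)-s\bigl(k+|S|\bigr).
\end{equation}
\end{Def}

The following bound treats the levels $i=1,\dots,m$ independently of one
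another.

\begin{prop}\label{count}
The number of subgroups $K$ of type $(k_i,S_i)_{i\leq m}$ is at most
$2^{d'}p^{\lfloor N\rfloor}$, where
$$N=\sum_{i=1}^m\Bigl(k_i\bigl(\nu(S_i)-k_i\bigr)+\inv(S_i)\Bigr).$$
Consequently, for real $s$, the subgroups of exponent $p^m$ contribute at
most $2^{d'}T_p(s)^m$ to $A_p(s)$, where
$$T_p(s)=\sum_{k=1}^{d'}\ \sum_{\emptyset\neq S\subseteq[e]}p^{\phi_s(k,S)}.$$
\end{prop}

\begin{proof}
Choosing $U[p],U[p^2],\dots$ in turn, we see that there are at most
$\prod_ip^{\inv(S_i)}$ possible supports $U$. Fix one. The support of
$W(U)[p^i]$ lies in $U[p^i]$, so Lemma \ref{majorant} and (\ref{jumps})
give
$$\ell\bigl(W(U)[p^i]\bigr)\leq\nu(S_1)+\dots+\nu(S_i).$$
As an abstract group, $K$ has $k_i-k_{i+1}$ cyclic factors of order $p^i$,
where $k_{m+1}=0$. Hence
$$\ell\bigl(\Hom(K,W(U))\bigr)
=\sum_i(k_i-k_{i+1})\,\ell\bigl(W(U)[p^i]\bigr)\leq\sum_ik_i\nu(S_i),$$
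and the left-hand side is an integer. Moreover
$$|\Aut K|=p^{\sum_ik_i^2}\prod_i\prod_{l=1}^{k_i-k_{i+1}}(1-p^{-l})
\geq2^{-d'}p^{\sum_ik_i^2}.$$
At most $|\Hom(K,W(U))|/|\Aut K|$ subgroups of $W(U)$ are isomorphic to
$K$, which proves the first claim. The second follows from (\ref{Ap}),
since $\ell(K)=\sum k_i$ and $\ell(U)=\sum|S_i|$.
\end{proof}

\section{Bounding the weights}\label{weights}

In this section $s\geq\gamma$ is real. We put $t=s-d\geq0$, and we write
$r=|S|$. Then $s\geq e$ and
$$\phi_s(k,S)=k\bigl(\nu(S)-t-k\bigr)+\inv(S)-sr,\qquad
\nu(S)\leq\Pi(r),\qquad\inv(S)\leq r(e-r).$$
For initial segments we have
\begin{equation}\label{segments}
\phi_s(k,[R])=k\bigl(\Pi(R)-t-k\bigr)-sR\leq-1
\qquad(k\geq1,\ 0\leq R\leq e).
\end{equation}
Indeed, for fixed $k$ the expression is linear along each edge, so it is
enough to take $R=r_j$. There the inequality follows from $s\geq\gamma$ if
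$k\leq w_j$, and it is clear if $k>w_j$.

A general set $S$ gains $\inv(S)$ from the dimension of its Schubert cell.
When the slopes are at least $2$, this gain is offset by varying $k$
together with $|S|$.

\begin{lemma}\label{exchange}
Let $\nu_1\geq\dots\geq\nu_e\geq2$ be any real numbers, and define $\phi_s$
by (\ref{phi}). Fix $\kappa\geq0$ and put $f(S)=\phi_s(\kappa+|S|,S)$. For
non-empty $S$, the number $f(S)$ is at most a convex combination of the
numbers $f([R])$, $0\leq R\leq e$, in which $R=\max S$ has positive
coefficient. The inequality is strict if $\nu_a>2$ for some $a<\max S$ with
$a\notin S$.
\end{lemma}

\begin{proof}
Put $D(S)=\sum_{a\in S}(\nu_a-2)$ and $k=\kappa+r$. Then
\begin{equation}\label{f}
f(S)=kD(S)+r^2+\inv(S)-\kappa^2-tk-sr.
\end{equation}
A \emph{gap} of $S$ is a maximal interval of $[\max S]\setminus S$. We use
induction on the number of gaps. If there is none, $S$ is an initial
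segment. Otherwise let $P$ be the first gap and $Q$ the maximal interval of
$S$ following it, with $|P|=x$ and $|Q|=y$. Replace $S$ by
$$S\setminus Q\ \text{ with probability }\frac{x}{x+y},\qquad
S\cup P\ \text{ with probability }\frac{y}{x+y}.$$
Both sets have fewer gaps, and the second has the same maximum as $S$.

The means of $r$ and $k$ are unchanged, and the mean of $r^2$ increases by
$xy$. If $z$ elements of $S$ lie beyond $Q$, then $\inv$ changes by
$-xy+yz$ in the first case and by $-xy-xz$ in the second. So its mean
decreases by $xy$. Finally, the mean of $kD(S)$ increases by
$$\frac{k\bigl(yD(P)-xD(Q)\bigr)+xy\bigl(D(P)+D(Q)\bigr)}{x+y}.$$
Since $D(P)/x\geq D(Q)/y\geq0$, this is non-negative, and it is positive if
$D(P)>0$. By (\ref{f}) the mean of $f$ is at least $f(S)$, strictly so
under the last hypothesis of the lemma. Induction finishes the proof.
\end{proof}

\begin{prop}\label{bound}
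Let $k\geq1$ and $\emptyset\neq S\subseteq[e]$.
\begin{enumerate}
\item[(i)] If $s=\gamma+e/2$, then $\phi_s(k,S)\leq-1$.
\item[(ii)] If $s\geq4e$ or $\mu_n>2$, then $\phi_s(k,S)\leq-1$. Equality
implies that $|S|=1$ or that $S=[r_j]$ for some $j$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $k$ maximises $\phi_s(\cdot,S)$ among positive integers.
Comparing $k$ with $k+1$ gives $\nu(S)-t\leq2k+1$, so
\begin{equation}\label{crude}
\phi_s(k,S)\leq k(k+1)-r^2-r(s-e).
\end{equation}
If $k<r$, this is at most $-r\leq-2$. So let $k\geq r$. Under the
hypothesis of (i), applying (\ref{segments}) at $\gamma$ gives
$$\phi_s(k,S)=\phi_\gamma(k,S)-(k+r)e/2\leq-1+\inv(S)-re<-1.$$
It remains to prove (ii).

\subsection*{Case I: $k=r$}

If $s\geq4e$, then (\ref{crude}) gives $\phi_s(k,S)\leq r(1+e-s)<-1$.
Suppose instead that $\mu_n>2$, and put $D=D([e])=d'-2e\geq1$. Taking
$k=R=e$ in (\ref{segments}) gives $D+e-s-t\leq-1/e$. So (\ref{f}) with
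$\kappa=0$ yields
$$\phi_s(r,S)\leq-\frac re-r\bigl(D-D(S)\bigr)-\bigl(r(e-r)-\inv(S)\bigr).$$
This is less than $-1$ unless $\inv(S)=r(e-r)$, that is, unless
$S=[e]\setminus[e-r]$. In that case $D-D(S)\geq(e-r)D/e\geq(e-r)/e$, and so
$\phi_s(r,S)\leq-r(e+1-r)/e$. This is at most $-1$, with equality only for
$r=1$ or $r=e$.

\subsection*{Case II: $k>r$}

Put $\kappa=k-r\geq1$. Let $\rho$ be the number of $a$ with $\nu_a>2$; it
is one of the $r_j$. Replace every $\nu_a$ by $\max\{\nu_a,2\}$, and let
$f$ be the function of Lemma \ref{exchange} for these numbers. Then
$\phi_s(k,S)\leq f(S)$. We estimate $f$ on initial segments.

For $R\leq\rho$ nothing has changed, so $f([R])\leq-1$ by
(\ref{segments}). If moreover $R$ is not one of the $r_j$, then
$$f([R-1])+f([R+1])-2f([R])=2(\nu_R-1)>0,$$
and so $f([R])<-1$.

Now let $R=\rho+u$ with $u\geq1$. Then $\rho<e$, so $\mu_n\leq2$ and our
hypothesis is $s\geq4e$. With $y=\Pi(\rho)-t$, expanding (\ref{phi}) gives
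$$f([R])=f([\rho])+u(y+u-s).$$
We claim that $y\leq2\sqrt{s\rho}$. This is clear if $\rho=0$ or $y<1$.
Otherwise apply (\ref{segments}) to $[\rho]$ and a positive integer within
$1/2$ of $y/2$. This gives $(y^2-1)/4\leq s\rho-1$, and the claim follows.
Since $\sqrt s-\sqrt\rho>\sqrt e$, we obtain
$$y+u\leq2\sqrt{s\rho}+e-\rho=s+e-(\sqrt s-\sqrt\rho)^2<s.$$
Hence $f([R])<-1$ for all $R>\rho$.

Lemma \ref{exchange} now gives $f(S)\leq-1$. Equality forces
$f([\max S])=-1$, so $\max S\leq\rho$ and $\max S$ is one of the $r_j$. By
the last sentence of that lemma, $S$ then has no gaps.
\end{proof}

\section{Decomposing the zeta function}\label{decomposing}

We now prove Theorem \ref{main}. Implied constants depend only on $G$.

\subsection*{The lower bound}

The factor $\zeta_{\Z^d}$ in (\ref{Ap}) gives $\alpha_G^\ns\geq d$. For
$1\leq k\leq w_j$, the space $W_j\otimes\F_p$ has at least $p^{k(w_j-k)}$
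subspaces of dimension $k$, and their supports lie in $F_j\otimes\F_p$. So
$$A_p(s)\geq1+p^{k(d+w_j-k)-(k+r_j)s}\qquad(s>0).$$
The product over $p$ diverges when this exponent is at least $-1$.
Therefore $\alpha_G^\ns\geq\gamma$.

\subsection*{The upper bounds}

Suppose that $s\geq d$ and $A_p(s)=1+O(p^{-1})$ for large $p$. For
$\epsilon>0$ we have $A_p(s+\epsilon)-1\leq p^{-\epsilon}(A_p(s)-1)$. The
Euler product therefore converges at $s+\epsilon$, and
$\alpha_G^\ns\leq s$.

By Proposition \ref{count} this applies whenever all weights
$\phi_s(k,S)$ are at most $-1$. By Proposition \ref{bound} we may take
$s=\gamma+e/2$ or $s=\max\{\gamma,4e\}$, and also $s=\gamma$ if $\mu_n>2$.
This proves (i) and the equality $\alpha_G^\ns=\gamma$ in (ii).

For (iii) take $s=d$. Now $\nu(S)<2r$, so
$$\phi_d(k,S)\leq\nu(S)^2/4+r(e-r)-dr<0.$$
Let $-\epsilon<0$ be the largest of these finitely many weights. Since $d$
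is an integer, the integer part in Proposition \ref{count} shows that each
type of length $m$ contributes at most $2^{d'}p^{-\max\{1,m\epsilon\}}$ to
$A_p(d)$. There are at most $(d'2^e)^m$ such types. Hence
$A_p(d)=1+O(p^{-1})$ for large $p$, and $d\leq\gamma\leq\alpha_G^\ns\leq d$.

\subsection*{The leading pole}

Assume the hypothesis of (ii), and let $\Re(s)\geq\gamma-\eta$ with
$\eta>0$ sufficiently small. By Propositions \ref{count} and \ref{bound},
the subgroups of exponent at least $p^2$ contribute $O(p^{-1-\eta})$ to
$A_p(s)$ for large $p$. So do those of exponent $p$ whose type $(k,S)$ has
$\phi_\gamma(k,S)<-1$. No subgroup of exponent $p$ has $|S|=1$, because a
non-zero alternating form has rank at least two. The types that remain are
$(k,[r_j])$ with $(j,k)\in\M$.

A subgroup of such a type has support $F_j\otimes\F_p$, so by (\ref{modp})
it lies in $W_j\otimes\F_p$. This space has $p^{k(w_j-k)}(1+O(p^{-1}))$
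subspaces of dimension $k$. Those with smaller support have types $(k,S)$
with $|S|\leq r_j-1$. By Propositions \ref{count} and \ref{bound}, their
number is
$$O\bigl(p^{-1-kd+\gamma(k+r_j-1)}\bigr)=O\bigl(p^{k(w_j-k)-\gamma}\bigr).$$
Therefore
$$A_p(s)=1+\sum_{(j,k)\in\M}p^{k(d+w_j-k)-(k+r_j)s}+O(p^{-1-\eta}).$$

Multiplying by $\prod_{\M}\bigl(1-p^{k(d+w_j-k)-(k+r_j)s}\bigr)$ leaves
$1+O(p^{-1-\eta})$. The product of these expressions over large $p$ is
holomorphic for $\Re(s)>\gamma-\eta$ and positive at $\gamma$. After
decreasing $\eta$, the same is true of the corresponding factors at the
discarded primes, and of $\zeta(s)\cdots\zeta(s-d+2)$. The product of all
these functions is $H(s)$. This completes the proof of Theorem \ref{main}.
\qed

\section{Groups of unbounded class}\label{unbounded}

In this section we prove Theorem \ref{dense}. The notation is independent
of the previous sections.

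For even $n$ and $0\leq z\leq n/4$, let $L_{n,z}$ be the Lie ring with
basis $x$, $y_1,\dots,y_n$, $t_1,\dots,t_z$ and brackets
$$[x,y_i]=y_{i+1}\quad(i<n),\qquad
[y_i,y_j]=(-1)^it_a\quad(i+j=n+3-2a,\ 1\leq a\leq z).$$
All brackets of basis elements not determined by these are zero. The Jacobi
identity amounts to $[y_{i+1},y_j]+[y_i,y_{j+1}]=0$, with $y_{n+1}=0$,
which holds. These are central extensions of the standard filiform Lie ring
by well-known cocycles; see \cite{Mill}.

The ring $L_{n,z}$ is generated by $x$ and $y_1$. Let $\alpha(n,z)$ be the
abscissa of its ideal zeta function. By the Mal'cev correspondence
\cite[Theorem 4.1]{GSS}, almost all local factors of this function agree
with those of $\zeta_G^\ns$, where $G$ is the $\T$-group generated by
$\exp x$ and $\exp y_1$. So $\alpha(n,z)=\alpha_G^\ns$.

We tensor with $\Z_p$. Let $Y_i$ be the span of $y_i,\dots,y_n$, let
$Y=Y_1$, and let $T$ be the operator $[x,\cdot\,]$ on $Y$. For a sublattice
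$J$ of finite index in $Y$, let $u_i(J)$ be the least valuation of the
$y_i$-coefficient of an element of $J\cap Y_i$. Then
$\ell(Y/J)=\sum_iu_i(J)$. If $TJ\subseteq J$, the $u_i=u_i(J)$ are
non-increasing.

\begin{lemma}\label{ends}
We have $\alpha(n,0)=2$ and $\alpha(n,z)\geq(z^2-1)/(8n)$.
\end{lemma}

\begin{proof}
The first statement is due to Rossmann \cite[Section 6.2]{Rossmann}; we
include a short proof of the upper bound. An ideal of $L_{n,0}\otimes\Z_p$
is spanned by a $T$-stable lattice $J$ and an element $p^ax+y$ with
$Ty\in J$. The kernel of $T$ on $Y_i/(J\cap Y_i)$ has the same order as the
cokernel, namely $p^{u_i}$. Choose a triangular basis of the ideal from the
last vector to the first. At each step the choices, if any, form a coset of
one of these kernels. So there are at most $p^{u_1+\dots+u_n}$ ideals with
given $a$ and $u_i$. The zeta function is thus bounded by
$\zeta(s)\prod_{j=1}^n\zeta(j(s-1))$, which converges for $s>2$.

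For the second statement, put $L=L_{n,z}$. Every subgroup between $pL$ and
$pL+\langle t_1,\dots,t_z\rangle$ is an ideal. With $k=\lfloor z/2\rfloor$
this gives at least $p^{(z^2-1)/4}$ ideals of index $p^{n+1+k}\leq p^{2n}$,
for every $p$.
\end{proof}

\begin{lemma}\label{step}
For $1\leq z\leq n/4$ we have $\alpha(n,z)\leq\alpha(n,z-1)+\epsilon$,
where $\epsilon=2(z+1)/n+3/\sqrt n$.
\end{lemma}

\begin{proof}
Let $L=L_{n,z}\otimes\Z_p$, let $C$ be the span of the $t_a$, and let
$\bar L=L/\Z_pt_z=L_{n,z-1}\otimes\Z_p$. Let $I$ be an ideal of finite
index in $L$. Write $\bar I$ for its image in $\bar L$, put
$N=\ell(\bar L/\bar I)$, and let $p^c$ be the order of $t_z$ modulo $I$.
Then $|L:I|=p^{N+c}$. The lattice $J=Y\cap(I+C)$ is $T$-stable, and
$\ell(Y/J)\leq N$.

We first show that $c\leq2N/n$. Suppose $c\geq1$. There is a character
$\lambda$ of $C/(I\cap C)$ of order $p^{c'}\geq p^c$, which we regard as
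taking values in $\Z/p^{c'}$. Let $a$ be least such that $\lambda(t_a)$ is
a unit. The matrix $\bigl(\lambda([y_i,y_j])\bigr)_{i,j\leq n+2-2a}$ has
units on its antidiagonal and non-units below it, so it is invertible. Its
size is at least $n/2$. Since $[J,Y]\subseteq I\cap C$, it follows that
$N\geq\ell(Y/J)\geq cn/2$.

The ideals with given $\bar I$ and $c$, if there are any, form a torsor
under $\Hom(\bar I/[\bar I,\bar L],\Z/p^c)$. This group has the same order
as $\bar I/([\bar I,\bar L]+p^c\bar I)$. Filtering $\bar L$ by the images
of $C$ and $C+Y$, we see that its length is at most
$$c(z-1)+\ell\bigl(J/(TJ+p^cJ)\bigr)+c.$$
Now $u_1(TJ+p^cJ)\leq u_1+c$ and
$u_{i+1}(TJ+p^cJ)\leq\min\{u_i,u_{i+1}+c\}$. Also $u_i\leq N/i$. Splitting
the sum below at $i=\sqrt n$, we get
$$\ell\bigl(J/(TJ+p^cJ)\bigr)\leq c+\sum_{i=1}^{n-1}\min\{u_i-u_{i+1},c\}
\leq c+c\sqrt n+N/\sqrt n.$$
So the total length is at most $c(z+1+\sqrt n)+N/\sqrt n\leq\epsilon N$.
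Summing over $\bar I$ and $c$, and multiplying over $p$, gives
$$\zeta^\ns_{L_{n,z}}(s)\leq\zeta(s)\,\zeta^\ns_{L_{n,z-1}}(s-\epsilon)$$
for real $s$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Fix $\xi>2$ and put $z_0=\lceil\sqrt{8n\xi+1}\,\rceil$. For large even $n$
we have $z_0\leq n/4$, and Lemma \ref{ends} gives
$\alpha(n,0)<\xi\leq\alpha(n,z_0)$. Let $z$ be least with
$\alpha(n,z)\geq\xi$. By Lemma \ref{step},
$$\xi\leq\alpha(n,z)<\xi+2(z_0+1)/n+3/\sqrt n.$$
The right-hand side tends to $\xi$ as $n\to\infty$.
\end{proof}

\section{Example}\label{example}

We finish with a group for which $\alpha_G^\ns>\gamma(G)$, and return to
the notation of Section \ref{flag}. Let $\Gamma$ be the complete graph on
$x_1,\dots,x_7$, together with nine further vertices $y_1,\dots,y_9$, each
joined only to $x_1$. For $G=G_\Gamma$ we have $d=e=16$ and $d'=30$. The
polygon has vertices
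$$(0,0),\qquad(7,21),\qquad(16,30),$$
and slopes $3$ and $1$. For all integers $k$,
$$k(21-k)+1\leq111<16\cdot7,\qquad k(30-k)+1\leq226<16\cdot16.$$
Hence $\gamma(G)=16$.

We work over $\F_p$ with the dual basis. For each line $\langle y^*\rangle$
in the span of $y_1^*,\dots,y_9^*$, put $U=F_1+\langle y^*\rangle$. Then
$\dim U=8$, and $W(U)=W_1+\langle x_1^*\wedge y^*\rangle$ has dimension
$22$. It has $p^{121}(1+O(p^{-1}))$ subspaces of dimension $11$ not
contained in $W_1$, and each of them determines the line. There are more
than $p^8$ lines. So for large $p$ and real $s>0$,
$$A_p(s)\geq1+\tfrac12\,p^{129+11\cdot16-19s},$$
and therefore $\alpha_G^\ns\geq306/19>16$.

Adding an abelian factor leaves the polygon unchanged and increases $d$.
For $G\times\Z^m$ with $m\geq48$ we have $\gamma=16+m\geq4e$ and
$\M=\emptyset$. By Theorem \ref{main}(ii) the degree is then exactly
$16+m$, and the leading pole is simple.

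\end{document}
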